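\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Sc}{\mathcal S}
\newcommand{\W}{\mathcal W}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\conj}{\operatorname{conj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\title{Dispersive estimates on long range asymptotically conical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global in time $L^1\to L^\infty$ estimates for the Schr\"odinger, Klein--Gordon and wave equations on manifolds of dimension $n\ge3$ whose metric approaches a cone like $r^{-\rho}$, for any cross section and any $\rho>0$. They hold at bounded frequencies with no dynamical assumption, and with a loss of derivatives if the resolvent is polynomially bounded. For $\rho\ge1$, the Euclidean decay exponent is attained if and only if the cross section has conjugate radius at least $\pi$. It then persists down to $\rho=(1+\mu)/(n-1)$, where $\mu$ is the largest multiplicity of conjugate points at distance $\pi$. Below this threshold we obtain a slower rate, and examples show that both the threshold and the rate are optimal.
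\end{abstract}

\section{Introduction and main results}

The $L^2$ theory of dispersive equations on asymptotically conical manifolds is well developed. Bouclet and Royer \cite{BR} proved sharp low frequency resolvent estimates for arbitrary long range perturbations of a cone. These were followed by global Strichartz estimates \cite{BM} (see \cite{HZ} for scattering metrics) and by sharp local decay estimates \cite{BB,Gr}. For the Schr\"odinger equation on $\R^n$, both of the latter come from the single inequality
\begin{equation}\label{free}
\|e^{it\Delta}\|_{L^1\to L^\infty}\lesssim |t|^{-n/2}.
\end{equation}
On a manifold geodesics can refocus, and the known proofs are designed to avoid (\ref{free}). For instance, the pointwise bounds of \cite{GHS,HZ} are microlocalized so that conjugate points are never seen. The purpose of this paper is to find what replaces (\ref{free}) in the whole class of manifolds of \cite{BR}.

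We first describe this class. Let $(\M,g)$ be a connected Riemannian manifold of dimension $n\ge3$, possibly with a compact smooth boundary. Outside a compact set, $\M$ is identified with $(R_0,\infty)\times\Sc$, where $(\Sc,h)$ is a closed Riemannian manifold. We assume that, for some $\rho>0$,
\begin{equation}\label{decay}
|\nabla_{g_0}^l(g-g_0)|_{g_0}\le C_l\, r^{-\rho-l},\qquad l\ge0,\qquad g_0=dr^2+r^2h .
\end{equation}
We extend $r$ to a smooth function $r\ge1$ on $\M$, set $|x|=r(x)$, and write $x=(|x|,\hat x)$ near infinity. The operator $P$ is the Dirichlet realization of $-\Delta_g$. We say that $P$ is \emph{temperate} if for each $l\ge1$ there are $C,\sigma$ such that
\begin{equation}\label{temperate}
\|r^{-\sigma}(P-z)^{-l}r^{-\sigma}\|_{L^2\to L^2}\le C|z|^\sigma,\qquad \operatorname{Re}z\ge1,\quad \im z\ne0 .
\end{equation}
Polynomial bounds of this kind hold when trapping is absent or weak enough; see \cite{BM} and its references. We need them only for high frequencies.

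Let $\conj(\Sc)\in(0,\infty]$ be the conjugate radius of $\Sc$. We attach to $\Sc$ two integers between $0$ and $n-2$.
\begin{itemize}
\item $\mu$ is the largest multiplicity of two points conjugate along a geodesic of length exactly $\pi$, and $\mu=0$ if there are no such points.
\item $k=0$ if $\conj(\Sc)\ge\pi$. Otherwise $k$ is the largest multiplicity of two points conjugate along a geodesic of length at most $\pi$.
\end{itemize}
The loss with respect to (\ref{free}) is measured by
\begin{equation}\label{gamma}
\gamma=\max\Big\{k,\ \frac{1+\mu-(n-1)\rho}{1+\rho}\Big\}.
\end{equation}
We make one exception to this definition. We speak of the \emph{borderline case} when, at the same time, $\rho\ge1$, $\conj(\Sc)=\pi$, $\mu=n-2$ and $\Sc$ does not have constant curvature $1$. In that case (\ref{gamma}) gives $0$, but we let $\gamma$ be an arbitrary number in $(0,1)$.

Here is the main theorem. Operators are identified with their kernels.

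\begin{theo}\label{main}
Let $F\in C_0^\infty(\R)$. For all $t\in\R$ and $x,y\in\M$,
\begin{align*}
|F(P)e^{-itP}(x,y)|+|F(P)e^{-it\sqrt{1+P}}(x,y)|&\le C\jap t^{-\frac n2}\min\{|x|,|y|,\jap t\}^{\frac\gamma2},\\
|F(P)e^{-it\sqrt P}(x,y)|&\le C\jap t^{-\frac{n-1}2}\min\{|x|,|y|,\jap t\}^{\frac\gamma2}.
\end{align*}
In particular $\|F(P)e^{-itP}\|_{L^1\to L^\infty}\le C\jap t^{-(n-\gamma)/2}$. If $P$ is temperate, the same estimates hold with $F(P)$ replaced by $(1+P)^{-s}$, for $s$ large enough.
\end{theo}

Outside the borderline case, the Euclidean rates therefore hold as soon as
\begin{equation}\label{criterion}
\conj(\Sc)\ge\pi\qquad\text{and}\qquad \rho\ge\frac{1+\mu}{n-1}.
\end{equation}
If $\Sc$ has sectional curvature less than $1$, this means $\rho\ge1/(n-1)$. If $\Sc$ is the unit sphere or one of its quotients, it means $\rho\ge1$. The next two theorems show that neither condition in (\ref{criterion}) can be dropped.

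\begin{theo}\label{necessary}
Assume that $\conj(\Sc)<\pi$ and that $F\in C_0^\infty(\R)$ does not vanish identically on $(0,\infty)$. Then, for all $0<\varepsilon<1/6$,
$$\limsup_{t\to+\infty}\ t^{\frac n2-\varepsilon}\,\|F(P)e^{-itP}\|_{L^1\to L^\infty}>0 .$$
\end{theo}

\begin{theo}\label{optimal}
Let $\Sc$ be either any connected closed manifold with $\conj(\Sc)>\pi$, or the product $\mathbb S^{\mu+1}\times\mathbb T^{n-2-\mu}$ of a unit sphere and a flat torus, $1\le\mu\le n-2$. Let $0<\rho<(1+\mu)/(n-1)$. There is a metric on $[1,\infty)\times\Sc$ satisfying (\ref{decay}) such that, for every nonzero $F\ge0$ in $C_0^\infty((1/4,4))$,
$$\limsup_{t\to+\infty}t^{\frac{n-\gamma}2}\|F(P)e^{-itP}\|_{L^1\to L^\infty}>0,\qquad
\limsup_{t\to+\infty}t^{\frac{n-1-\gamma}2}\|F(P)e^{-it\sqrt P}\|_{L^1\to L^\infty}>0 .$$
\end{theo}

Theorems \ref{main} and \ref{necessary} give the following characterization.

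\begin{coro}\label{iff}
Let $\rho\ge1$ and let $F$ be as in Theorem \ref{necessary}. Then $\|F(P)e^{-itP}\|_{L^1\to L^\infty}=O(\jap t^{-n/2+\varepsilon})$ for every $\varepsilon>0$ if and only if $\conj(\Sc)\ge\pi$. When this holds, one can take $\varepsilon=0$ outside the borderline case.
\end{coro}

The closest earlier work is that of Jia and Zhang \cite{JZ}. They consider exact cones and nontrapping scattering metrics, which are smooth in $1/r$ and satisfy (\ref{decay}) with $\rho=1$. They prove dispersive estimates with a loss $|t|^{1/2}$ for each unit of multiplicity of conjugate points, counted both inside $\M$ and on $\Sc$ up to distance $\pi$. The first term of (\ref{gamma}) is of this nature, and Taira \cite{Ta} showed that it is attained on cones over spheres of radius less than $1$. Jia and Zhang also found that conjugate points at distance exactly $\pi$ cause no loss under an admissibility condition, which asks roughly that the focusing be uniform in all directions. Exact cones with $\conj(\Sc)>\pi$ were treated in \cite{JZ0}.

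Theorem \ref{main} goes further in three directions. It covers long range metrics, for which the second term of (\ref{gamma}) appears. It needs no admissibility condition when $\conj(\Sc)=\pi$. Finally, its rate depends only on $\Sc$ and $\rho$: conjugate points inside $\M$, obstacles and temperate trapping cost derivatives but no time decay. On the other hand, \cite{JZ} allows inverse square potentials and gives explicit numbers of derivatives, which we do not. We do not know whether the small loss in the borderline case can occur, and we do not claim that $k$ is optimal for each $\Sc$ with $\conj(\Sc)<\pi$.

Let us mention two consequences. On every asymptotically conical manifold, Theorem \ref{main} gives
$$\|F(P)e^{-itP}u_0\|_{L^\infty}\lesssim\jap t^{-n/2}\|r^{\gamma/2}u_0\|_{L^1}.$$
The Schr\"odinger decay rate of \cite{BB,Gr} thus holds uniformly in space; see also \cite{OPT} for uniform decay from weighted Sobolev data on perturbations of $\R^3$. When $\gamma=0$, the theorem of Keel and Tao \cite{KT} applies directly to $F(P)e^{-itP}$. It yields the low frequency Strichartz estimates of \cite{BM}, together with the inhomogeneous endpoint.

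The second term of (\ref{gamma}) has a simple interpretation. A geodesic which passes at distance $b$ from the origin is deflected by an angle $O(b^{-\rho})$. At scale $b=t^{1/(1+\rho)}$, the perturbation can thus act as a lens of focal length $t$. The geodesics which cross it may refocus in the radial direction and in the $\mu$ directions where $\Sc$ focuses, and each of these directions multiplies the Euclidean amplitude by $(b^2/t)^{1/2}$. In each of the other $n-2-\mu$ directions the cone defocuses, which gives a factor $(b/t)^{1/2}$. When $k=0$ and $\gamma$ is given by the second term, the product is $t^{\gamma/2}$.

In Section \ref{s2} we prove the theorems, assuming a pointwise description of the spectral measure and the construction of a lens. In Section \ref{s3} we iterate a Hadamard parametrix cut off to narrow sectors, which writes the Green function as a sum of integrals over broken geodesics. These integrals are estimated in Section \ref{s4}. The main point there is that the condition $\conj(\Sc)\ge\pi$ makes the phase convex after a Fourier transform. Section \ref{s5} contains the proofs of the two propositions used in Section \ref{s2}.

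\section{Proofs of the main results}\label{s2}

Replacing $\rho$ by $\min(\rho,1)$ does not change $\gamma$, so we assume $\rho\le1$. Throughout,
$$m=\frac{n-1}2,\qquad N=n+1,\qquad I=[1/2,2].$$
We write $A\approx B$ if $A\lesssim B\lesssim A$. The frequency $\lambda$ ranges over $(0,\lambda_0]$, with $\lambda_0$ arbitrary and fixed, or over $(0,\infty)$ if $P$ is temperate. The letter $C$ in $\jap\lambda^C$ denotes a fixed exponent which may change from line to line.

We use two known facts about $P$. The first is the Sobolev inequality $\|u\|_{L^{2n/(n-2)}}\lesssim\|P^{1/2}u\|_{L^2}$, proved in \cite{BM}. It implies (see \cite{SC})
\begin{equation}\label{heat}
\|e^{-sP}\|_{L^1\to L^2}=\|e^{-sP}\|_{L^2\to L^\infty}\lesssim s^{-n/4},\qquad s>0 .
\end{equation}
The second is that for each $l\ge1$ there is $\sigma$ such that
\begin{equation}\label{LAP}
\|\jap{\lambda r}^{-\sigma}(\lambda^{-2}P-Z)^{-l}\jap{\lambda r}^{-\sigma}\|_{L^2\to L^2}\lesssim\jap\lambda^C,\qquad \operatorname{Re}Z\in[1/8,8],\quad\im Z\ne0 .
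\end{equation}
For small $\lambda$ this is \cite[Theorem 1.2]{BR}. For $\lambda$ in a compact subset of $(0,\infty)$ it is the standard limiting absorption principle \cite{JMP}, there being no embedded eigenvalue \cite{IS}. For large $\lambda$ it is (\ref{temperate}). In particular the boundary values of the resolvent are $C^N$ in $Z$, with the same bounds. We set
$$G_\lambda(\tau;x,y)=\lambda^{2-n}(P-\lambda^2\tau^2-i0)^{-1}(x,y),\qquad\tau\in I .$$

\begin{defi}
A function $f$ on $I$ has \emph{mass} at most $A$ if it can be written as an integral over some measure space,
$$f(\tau)=\int e^{i\tau\ell(\alpha)}a(\tau,\alpha)\,d\alpha,\qquad \int\|a(\cdot,\alpha)\|_{C^N(I)}\,d\alpha\le A .$$
The real numbers $\ell(\alpha)$ are its \emph{lengths}. We write $f\in\W(A,D)$ if $f$ has mass $\lesssim A$ with lengths such that $1+|\ell|\approx D$.
\end{defi}

The next proposition is the main technical result of the paper.

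\begin{prop}\label{structure}
Let $D_1=1+\lambda\dist(x,y)$ and $D_2=1+\lambda(|x|+|y|)$. Uniformly in $\lambda$ and $x,y\in\M$, we have $\im G_\lambda(\cdot\,;x,y)=f_1+f_2$ with
$$f_1\in\W\big(\jap\lambda^CD_1^{-m},D_1\big),\qquad
f_2\in\W\big(\jap\lambda^CD_2^{-m}\jap{\lambda\min(|x|,|y|)}^{\gamma/2},D_2\big).$$
\end{prop}

\begin{prop}\label{lens}
Let $\Sc$ and $\rho$ be as in Theorem \ref{optimal}. There are a metric on $[1,\infty)\times\Sc$ satisfying (\ref{decay}) and a sequence of numbers $L\to\infty$ along which, for every $F$ as in that theorem,
$$\sup_{|x|=|y|=L}|F(P)e^{-2iL\sqrt P}(x,y)|\gtrsim L^{-m+\gamma/2}.$$
\end{prop}

Both are proved in Section \ref{s5}.

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{heat}) we may assume $|t|\ge1$. Let $f\in\W(A,D)$, let $\varphi$ be smooth and supported in $I$, and let $\omega$ be real with $\omega'\approx1$ and bounded higher derivatives. Integration by parts and van der Corput's lemma give
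\begin{equation}\label{time}
\Big|\int e^{-iT\omega(\tau)}\varphi(\tau)f(\tau)\,d\tau\Big|\lesssim
\begin{cases}A\,(D+|T|)^{-N}&\text{unless }D\approx\jap T,\\ A\,\jap{T\min_I|\omega''|}^{-1/2}&\text{in all cases.}\end{cases}
\end{equation}

Consider the Schr\"odinger group. By (\ref{heat}), the frequencies $\sqrt P\lesssim|t|^{-1/2}$ contribute $O(|t|^{-n/2})$. We split the others dyadically. By Stone's formula, the piece of frequency $\lambda\ge|t|^{-1/2}$ has the kernel
$$\frac2\pi\lambda^n\int e^{-iT\tau^2}\varphi(\tau)F(\lambda^2\tau^2)\im G_\lambda(\tau;x,y)\,\tau\,d\tau,\qquad T=\lambda^2t .$$
Since $\gamma\le2m$, the masses in Proposition \ref{structure} are $O(\jap\lambda^C)$. By (\ref{time}), this piece is bounded by
$$\jap\lambda^C|t|^{-n/2}\Big(\mathbf 1_{D_1\approx|T|}+\min\{|x|,|y|,|t|\}^{\gamma/2}\mathbf 1_{D_2\approx|T|}+(\lambda^2|t|)^{-1}\Big).$$
For fixed $d\ge0$, the relation $1+\lambda d\approx\lambda^2|t|$ holds for a bounded number of dyadic $\lambda$. We can therefore sum over $\lambda\le\lambda_0$. If $F(P)$ is replaced by $(1+P)^{-s}$, the extra factor $\jap\lambda^{-2s}$ allows us to sum over all $\lambda$.

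For the Klein--Gordon group we take $T=\lambda^2t/\jap\lambda$ and $\omega=\jap\lambda\lambda^{-2}(1+\lambda^2\tau^2)^{1/2}$. Then $\omega'\approx1$ and $\omega''\approx\jap\lambda^{-2}$, so only the exponent $C$ changes.

For the wave group we take $T=\lambda t$ and $\omega=\tau$. The frequencies $\sqrt P\lesssim|t|^{-1}$ contribute $O(|t|^{-n})$. Each other piece is bounded by $\jap\lambda^C\lambda^{n-m}|t|^{-m}\min\{|x|,|y|,|t|\}^{\gamma/2}$, and we sum as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necessary}]
A geodesic of $\Sc$ of length less than $\pi$ spans a flat convex sector of the cone. A variation of this geodesic therefore lifts to a geodesic variation of a chord of the sector. Hence the cone contains a geodesic segment with conjugate endpoints, and on a slightly longer segment the index form takes a negative value.

Rescale $\M$ by a small factor $\hbar$. The resulting metrics $g_\hbar$ converge to $g_0$ in $C^\infty$ near this segment, so the index form still takes a negative value for small $\hbar$. Fix $E>0$ with $F(E)\ne0$. We obtain a trajectory $(x(s),\xi(s))$, $0\le s\le T$, of the Hamiltonian $|\xi|^2_{g_\hbar}$, with energy $E$, with $T\approx1$ and with conjugate endpoints. In coordinates along the segment, this gives a unit vector $e$ such that $(\partial x(T)/\partial\xi(0))e=0$.

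Let the matrices $(X(s),\Xi(s))$ solve the linearized Hamilton equations with
$$X(0)=\mathrm{Id},\qquad \Xi(0)=i(\mathrm{Id}+\hbar^{-2\varepsilon}e\otimes e).$$
By the choice of $e$, $X(T)$ is bounded as $\hbar\to0$. Set $v=x-x(s)$ and
$$u(s,x)=\det X(s)^{-1/2}\exp\frac i\hbar\Big(Es+\xi(s)\cdot v+\frac12\,\Xi(s)X(s)^{-1}v\cdot v\Big).$$
This Gaussian solves exactly the semiclassical Schr\"odinger equation whose Weyl symbol is the second order Taylor polynomial of the Hamiltonian at $(x(s),\xi(s))$; see \cite{CR}. Its Wigner function is transported by the linearized flow, so it has width $O(\hbar^{1/2-\varepsilon})$ for all $s\le T$.

On half densities, $P=-\hbar^2\Delta_{g_\hbar}$ has Weyl symbol $|\xi|^2_{g_\hbar}+O(\hbar^2)$. After cutting $u$ off at a fixed small distance from $x(s)$, we thus have $\|(\hbar D_s+P)u\|_{L^2}\lesssim\hbar^{3/2-3\varepsilon}\|u\|_{L^2}$. Since $\varepsilon<1/6$, Duhamel's formula and the bound $\|(P-E)u(0)\|_{L^2}=o(\|u\|_{L^2})$ give
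$$F(P)e^{-itP}u(0)=F(E)u(T)+o(\|u\|_{L^2})\quad\text{in }L^2,\qquad t=T/\hbar .$$
We pair this identity with $u(T)$. A Gaussian satisfies $\|u\|_{L^2}^2\approx\|u\|_{L^1}\|u\|_{L^\infty}$, so for the volume of $g_\hbar$,
$$\|F(P)e^{-itP}\|_{L^1\to L^\infty}\gtrsim\frac{\|u(T)\|_{L^\infty}}{\|u(0)\|_{L^1}}\gtrsim\hbar^{-n/2-\varepsilon}.$$
Returning to the volume of $g$ multiplies this norm by $\hbar^n$, and $t\approx1/\hbar$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
The statement on the wave group is Proposition \ref{lens}. Let $x,y$ realize the supremum there, and apply Proposition \ref{structure} with $\lambda=1$, so that $D_2\approx L$. By (\ref{time}), at times $|t|\approx L$ the term $f_1$ contributes $O(L^{-m})$ to the wave kernel and $O(L^{-n/2})$ to the Schr\"odinger kernel. Since $\gamma>0$, we deduce that $\|F(\tau^2)f_2\|_{L^2(I)}\gtrsim L^{-m+\gamma/2}$.

By Plancherel's theorem, the contribution of $f_2$ to $F(P)e^{-itP}(x,y)$ has the same lower bound in $L^2(\R_t)$. It is $O((L+|t|)^{-N})$ unless $|t|\approx L$. It is therefore $\gtrsim L^{-m-1/2+\gamma/2}$ at some time $|t|\approx L$. The norms at $t$ and $-t$ are equal, and the result follows.
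\end{proof}

\section{A parametrix on the conical end}\label{s3}

In this section and in Subsection \ref{s51} we replace $g$ by $\lambda^2g$ and $r$ by $\lambda r$, without changing the notation. Then $G_\lambda$ becomes the kernel of $G=(P-\tau^2-i0)^{-1}$, with $\tau\in I$.

We fix a small constant $\delta>0$, then a large constant $b_*$, and set
$$b_0=b_*\jap\lambda,\qquad \kappa(r)=(\jap\lambda/r)^\rho .$$
A function of $\tau$ and of several points of the end belongs to $S(w)$ if it is $O(w)$ together with all its derivatives in $\tau$ and in the coordinates $(\log|x|,\hat x)$ of each point. Tensors are expressed in the frame $(\partial_r,r^{-1}\partial_{\hat x})$. Thus $g-g_0\in S(\kappa(r))$ for $r\ge b_0/4$, where $\kappa\lesssim b_*^{-\rho}$ is small. All implicit constants are independent of $\lambda$.

\subsection{Geodesics in narrow sectors}

For two points $x,z$ we set $\theta(x,z)=d_\Sc(\hat x,\hat z)$, $r_-=\min(|x|,|z|)$ and $r_+=\max(|x|,|z|)$. On
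$$\Omega=\{(x,z):\ r_->b_0/2,\ \theta(x,z)<5\delta\}$$
the distance of the cone is $d_0=(|x|^2+|z|^2-2|x||z|\cos\theta)^{1/2}$. We call a set of pairs \emph{separated} if $d_0\gtrsim r_+$ on it. This is the case if $\theta\ge\delta/100$ or if $r_-\le r_+/2$.

\begin{lemm}\label{geo}
There is a smooth family of $g$-geodesics $c_{z,x}:[0,1]\to\M$ from $z$ to $x$, for $(x,z)\in\Omega$, which is constant when $x=z$ and is reversed by exchanging $x$ and $z$. Let $d(x,z)$ be the length of $c_{z,x}$ and let $\Theta(x,z)$ be the Jacobian of $\exp_z$ at $\dot c_{z,x}(0)$.
\begin{enumerate}
\item We have $d\approx d_0$, $d^2\in S(r_+^2)$ and $\Theta^{\pm1}\in S(1)$.
\item On separated pairs, $\nabla_x(d-d_0)$ and $\nabla_z(d-d_0)$ belong to $S(\kappa(r_-))$.
\item We have $|c_{z,x}(t)|\approx(1-t)|z|+t|x|$. In the coordinates $(\log r,\hat x)$, the derivatives of $(x,z)\mapsto c_{z,x}(t)$ of every positive order are bounded uniformly in $t\in[0,1]$. If $d\ge|z|/20$ and $\dot c_{z,x}(0)$ makes an angle at most $4\delta$ with $\partial_r$, the same holds for $t\ge1$, with $|c_{z,x}(t)|\approx t|x|$.
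\end{enumerate}
\end{lemm}

\begin{proof}
If $r_+\le3r_-$, a dilation reduces the problem to an $O(\kappa(r_-))$ perturbation in $C^\infty$ of the cone on a fixed compact set. For small $\delta$ the segments of the cone have no conjugate points, and the implicit function theorem applies.

We next study the geodesics leaving $z$ at an angle $O(\delta)$ from $\partial_r$. We parametrize them by $\varrho=\log(r/|z|)\ge0$ and call $\vartheta(\varrho)$ their angular part, in a chart of $\Sc$. On the cone, $w=\vartheta'$ solves $\nabla_\varrho w=-(1+|w|_h^2)w$. For $g$ we thus have
$$w'+w=Q(\vartheta,w)+f(\varrho,\vartheta,w),$$
where $Q$ vanishes to second order at $w=0$, and $f=O(\kappa(|z|)e^{-\rho\varrho})$ with all its derivatives, including those in $\log|z|$. The corresponding integral equation is
$$w(\varrho)=e^{-\varrho}w_0+\int_0^\varrho e^{\varrho'-\varrho}(Q+f)\,d\varrho',\qquad\vartheta(\varrho)=\hat z+\int_0^\varrho w .$$
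For $|w_0|\le20\delta$, its right-hand side is a contraction on a ball of radius $O(\delta)$ for the norm $\sup e^{\rho\varrho/2}|w|$. It is smooth in $w$ and in the parameters, and the contribution of $f$ is $O(\kappa(|z|))$ in every $C^l$ norm. By the implicit function theorem and the equation, $(\vartheta,w)$ has bounded derivatives in $(\varrho,\log|z|,\hat z,w_0)$, uniformly in $\varrho\ge0$. Moreover it differs from the solution on the cone by $O(\kappa(|z|))$, with all these derivatives.

The integral equation also gives $\partial\vartheta/\partial w_0=(1-e^{-\varrho})\mathrm{Id}+O(\delta+b_*^{-\rho})$. For $|x|\ge2|z|$ we can therefore solve $\vartheta(\log(|x|/|z|))=\hat x$ for $w_0$. The solution lies in $S(1)$ and agrees with that of the cone modulo $S(\kappa(|z|))$. The arc length is
$$s=|z|\int_0^\varrho e^{\varrho'}\big(1+|w|_h^2+O(\kappa(|z|))\big)^{1/2}d\varrho',$$
so the change of variable $\varrho\mapsto\log(1+s/|z|)$ and its inverse have bounded derivatives. This gives items 1 and 3, since $\Theta\approx\det(\partial\vartheta/\partial w_0)$. Item 2 follows because $-\nabla_zd$ and $\nabla_xd$ are the unit velocities at the endpoints.

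The case $|z|\ge2|x|$ is obtained by symmetry. The constructions agree on their overlaps by local uniqueness.
\end{proof}

By local uniqueness and continuity, an initial arc of $c_{z,x}$ also belongs to the family as long as the pairs $(c_{z,x}(t),z)$ stay in $\Omega$. This will be true of all the geodesics used below.

\subsection{The first step}

For a kernel $T(\tau;x,z)$ we write $\widetilde T=e^{-i\tau d(x,z)}T$.

\begin{prop}\label{step}
Fix an integer $N_1$ and a point $\theta_*\in\Sc$. There are kernels $E,K,R$, defined for $|z|\ge4b_0$ and supported in $\{|x|\ge b_0,\ \theta(x,z)\le4\delta\}$, such that
\begin{equation}\label{onestep}
G(\cdot,z)=E(\cdot,z)+G\big(K(\cdot,z)+R(\cdot,z)\big).
\end{equation}
They have the following properties, uniformly in $\theta_*$.
\begin{enumerate}
\item $\|\widetilde E\|_{C^N(I)}\lesssim d^{-m}+d^{2-n}$, and $\widetilde E\in S(r_+^{-m})$ on separated pairs. If $d\le1$, then $\|\im E\|_{C^N(I)}\lesssim1$.
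\item $\widetilde K\in S(|x|^{-1}|z|^{-m})$. On its support,
$$4b_0\le|x|\le4|z|,\qquad\delta/2\le\theta(x,z)\le\delta,\qquad d_\Sc(\hat x,\theta_*)\ge\delta/100 .$$
\item $\|\widetilde R\|_{C^N(I)}\lesssim b_0^{N_1}|x|^{-N_1}|z|^{-m}$, and $\widetilde R$ is a symbol with this weight for $|x|\le|z|/2$.
\end{enumerate}
\end{prop}

\begin{proof}
Below, $P$ acts on the variable $x$.

\emph{The Hadamard parametrix.} Let $F_l(\tau,|v|)$ be the convolution kernel of $l!(-\Delta-\tau^2-i0)^{-l-1}$ on $\R^n$. From its expression by Hankel functions, $e^{-i\tau s}F_l(\tau,s)$ is a symbol of order $l-m$ for $s\gtrsim1$. For $s\le1$, $F_l$ and its $\tau$ derivatives are $O(s^{2-n})$, they are bounded if $l\ge n$, and their imaginary parts are bounded for all $l$. As in \cite[Section 17.4]{Ho}, we set $a_0=\Theta^{-1/2}$ and
$$a_l(x,z)=-a_0(x,z)\int_0^1t^{l-1}(a_0^{-1}Pa_{l-1})(c_{z,x}(t),z)\,dt,\qquad H=\sum_{l=0}^{M}a_lF_l(\tau,d),$$
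with $M=N_1+n$. Then $(P-\tau^2)H=\delta_z+(Pa_M)F_M$. Since
$$\int_0^1t^{l-1}\big((1-t)|z|+t|x|\big)^{-l-1}dt=\frac1{l\,|z|\,|x|^l},$$
Lemma \ref{geo} gives by induction that $a_l\in S((|x||z|)^{-l})$. Hence $H$ has the properties of item 1. The error $e^{-i\tau d}(Pa_M)F_M$ is $O(|x|^{-2}r_+^{-m}r_-^{-M})$ in $C^N(I)$, and it is a symbol with this weight on separated pairs.

\emph{Outgoing rays.} Here we solve transport equations from infinity, as in \cite{IK}. Let $\alpha(x,z)$ be the angle between $\dot c_{z,x}(0)$ and $\partial_r$. Let $\chi_1$ be a smooth function of $\alpha$, equal to $1$ for $\alpha\le2\delta$ and to $0$ for $\alpha\ge3\delta$. We work in the region $\{\alpha<4\delta,\ d>|z|/20\}$. If $\partial_s$ is the derivative along the unit speed geodesics from $z$, then
\begin{equation}\label{transport}
e^{-i\tau d}(P-\tau^2)e^{i\tau d}=-2i\tau\mathcal T+P,\qquad\mathcal T=\mathcal J^{-1}\partial_s\mathcal J,\qquad\mathcal J=d^m\Theta^{1/2}.
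\end{equation}
Since $\partial_s\chi_1=0$, we have $(P-\tau^2)(\chi_1H)=e^{i\tau d}f$ with $f\in S(|x|^{-m-2})$. Moreover $f\in S(|x|^{-m-2}|z|^{-M})$ where $\alpha<2\delta$. By item 3 of Lemma \ref{geo}, the right inverse
$$\mathcal T^{-1}f(x,z)=-\frac{d(x,z)}{\mathcal J(x,z)}\int_1^\infty(\mathcal Jf)(c_{z,x}(t),z)\,dt$$
maps $S(|x|^{-m-l})$ to $S(|x|^{1-m-l})$ for $l\ge2$. We set
$$v=\sum_{l=0}^M(2i\tau)^{-l-1}(\mathcal T^{-1}P)^l\mathcal T^{-1}f,\qquad H^+=\chi_1H+e^{i\tau d}v .$$
Then $(P-\tau^2)H^+\in e^{i\tau d}S(|x|^{-m-M})$, and $H^+=0$ for $\alpha\ge3\delta$. Where $\alpha<2\delta$, we have $H^+-H\in e^{i\tau d}S(|x|^{-m-1}|z|^{-M})$.

\emph{Gluing.} Choose $\chi_0(\hat x,\hat z)$ equal to $1$ for $\theta\le\delta/2$, equal to $0$ for $\theta\ge\delta$, and independent of $\hat x$ for $d_\Sc(\hat x,\theta_*)\le\delta/100$. To get the last property, start from a cutoff $\chi'$ with transition region $\{0.6\delta\le\theta\le0.9\delta\}$ and take $\chi_0=\phi(\hat x)\chi'(\theta_*,\hat z)+(1-\phi(\hat x))\chi'(\hat x,\hat z)$, with $\phi$ a bump function around $\theta_*$. Let $\chi_2$ be a function of $|x|/|z|$, equal to $1$ on $[0,3]$ and to $0$ on $[4,\infty)$. Let $\chi_3$ be equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. We define
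\begin{align*}
E&=\chi_3(|x|/b_0)\big(\chi_0\chi_2H+(1-\chi_0\chi_2)H^+\big),\\
K&=\chi_3(|x|/4b_0)\,\chi_2\,[P,\chi_0](H^+-H),\\
R&=\delta_z-K-(P-\tau^2)E .
\end{align*}
By plane geometry and Lemma \ref{geo}, we have $d\ge|z|/10$ wherever $\chi_0\chi_2\ne1$ and $\alpha\le3\delta$. So $E$ is well defined, and items 1 and 2 hold.

The kernel $R$ has three kinds of terms. The first are the errors of $H$ and $H^+$ estimated above. The second is $[P,\chi_2]\chi_0(H^+-H)$; on its support $3|z|\le|x|\le4|z|$ and $\theta\le\delta$, hence $\alpha<2\delta$. The third come from $\chi_3$; they lie in $e^{i\tau d}S(|z|^{-m})$ and are supported in $\{|x|\le8b_0\}$. All of them satisfy item 3.

It remains to prove (\ref{onestep}). Fix $z$ and $\tau$. By (\ref{transport}), $\mathcal T\widetilde E=O(|x|^{-m-2})$ at infinity, so it belongs to $r^{-1}L^2$ there. Using a cutoff, replace $e^{i\tau d}$ by $e^{i(\tau+i\sigma)d}$ in $E$ for large $|x|$, with $\sigma>0$. The resulting function $E_\sigma$ decays exponentially. By (\ref{transport}) again, $(P-(\tau+i\sigma)^2)E_\sigma-\delta_z$ tends to $-K-R$ in $\jap r^{-1}L^2$ as $\sigma\to0$. The limiting absorption principle then gives (\ref{onestep}).
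\end{proof}

\subsection{Iteration}

Each factor $K$ advances by an angle at least $\delta/2$, while a geodesic of the cone sweeps a total angle $\pi$. A fixed number of iterations will therefore be enough. Let $J>4\pi/\delta+1$ be an integer. For $|y|\ge4b_0$, (\ref{onestep}) gives
\begin{equation}\label{iter}
G(\cdot,y)=u_y+Gf_y,\qquad u_y=\sum_{j<J}EK^j(\cdot,y),\qquad f_y=K^J(\cdot,y)+\sum_{j<J}RK^j(\cdot,y).
\end{equation}
We set $\ell(y)=d((b_0,\hat y),y)\approx|y|$. Since $d(\cdot,y)$ is Lipschitz, $|d(z,y)-\ell(y)|\lesssim|z|$. We write $b\zeta=(b|\zeta|,\hat\zeta)$ for dilations.

\begin{prop}\label{chains}
There is $C_0$, independent of $N_1$, such that
\begin{align}
\|e^{-i\tau\ell(y)}u_y(w)\|_{C^N(I)}&\lesssim|y|^{-m}|w|^{C_0}\big(1+\dist(w,y)^{2-n}\big),\label{uy}\\
\|e^{-i\tau\ell(y)}f_y(w)\|_{C^N(I)}&\lesssim b_0^{N_1}|y|^{-m}|w|^{C_0-N_1}.\label{fy}
\end{align}
Assume in addition that $|x|\ge|y|$ and $\theta_*=\hat x$. Then, modulo $\W((|x||y|)^{-m},|x|)$, the difference $u_y(x)-E(x,y)$ is a sum, over $1\le j<J$ and dyadic $b$ with $b_0\lesssim b\lesssim|y|$, of terms
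\begin{equation}\label{Ujb}
|x|^{-m}\Big(\frac b{|y|}\Big)^mU_{j,b},\qquad U_{j,b}=b^{mj}\int e^{i\tau b\Psi(\zeta)}a(\tau,\zeta)\,d\zeta_1\cdots d\zeta_j .
\end{equation}
Here $b\Psi\approx|x|$ is the length of the broken geodesic with vertices $y,b\zeta_1,\dots,b\zeta_j,x$. The amplitude $a$ is bounded in $C^\infty$. On its support $|\zeta_i|\approx1$, and the angles $\theta$ between consecutive vertices lie in $[\delta/100,4\delta]$.
\end{prop}

\begin{proof}
The terms $j=0$ satisfy (\ref{uy}) and (\ref{fy}) by Proposition \ref{step}. Let $T$ be one of $E,K,R$ and let $1\le j<J$. With $z_0=y$ and $z_{j+1}=w$,
$$TK^j(w,y)=\int e^{i\tau\Phi}\,\widetilde T(w,z_j)\prod_{i=1}^j\widetilde K(z_i,z_{i-1})\,dz_1\cdots dz_j,\qquad\Phi=\sum_{i=0}^jd(z_{i+1},z_i).$$
By a dyadic partition of unity we localize to $|z_1|\approx b$, where $b_0\lesssim b\lesssim|y|$. Then $|z_i|\lesssim b$ for $1\le i\le j$, and
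\begin{equation}\label{phases}
\Phi\approx|y|+|w|,\qquad|\Phi-\ell(y)|\lesssim b+|w| .
\end{equation}

Let $\Phi_0$ be defined as $\Phi$, with $d_0$ in place of $d$. The number $c_i=|\nabla_{z_i}\Phi_0|$ is the jump at $z_i$ of the unit velocity of the broken geodesic of the cone. Along a segment which sweeps an angle $\theta$, the angle between the velocity and $\partial_r$ decreases by $\theta$. The first $j$ segments have $\theta\ge\delta/2$, and this has two consequences.
\begin{itemize}
\item[(a)] The velocity arriving at $z_i$ makes an angle at least $\delta/2$ with $-\partial_r$. If $|z_{i+1}|\le\delta|z_i|/8$, the departing velocity makes an angle at most $\arcsin(\delta/8)$ with $-\partial_r$, so $c_i\ge\delta/4$.
\item[(b)] If $c_i\le\delta/8$ for all $i<j$, then $j\delta/2-(j-1)\delta/4\le\pi$, so $j<4\pi/\delta$.
\end{itemize}
Let $\psi$ be equal to $1$ on $[0,\delta/16]$ and to $0$ on $[\delta/8,\infty)$. Set $\psi_i=\psi(c_i)$ for $i<j$ and $\psi_j=1-\psi(|w|/|z_j|)$. We insert in the integral the partition
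$$1=\sum_{i=1}^j\psi_1\cdots\psi_{i-1}(1-\psi_i)+\psi_1\cdots\psi_j .$$

On the support of the $i$-th term of the sum, (a) gives $|z_i|\approx b$ and $c_i\ge\delta/16$. Both pairs containing $z_i$ are separated. By Lemma \ref{geo}, $|\nabla_{z_i}\Phi|\ge\delta/32$, and every factor which depends on $z_i$ is a symbol. Each integration by parts in $z_i$ thus gains a factor $b^{-1}$. For any $M'$, this term has mass
$$\lesssim b^{-M'}|y|^{-m}|w|^{-m}\quad\text{if }T=E,\qquad\lesssim b^{-M'}b_0^{N_1}|y|^{-m}|w|^{-N_1}\quad\text{if }T=K\text{ or }R,$$
and its lengths satisfy (\ref{phases}). We have used that $\widetilde E$ is locally integrable, and that $|w|\lesssim b$ when $T=K$.

On the support of $\psi_1\cdots\psi_j$ we have $|z_i|\approx b$ for $1\le i\le j$, and $b\lesssim|w|$. By (b), this term vanishes for $K^J=KK^{J-1}$. For $T=E$ or $R$ we bound it without using any oscillation, which costs a fixed power of $b$, hence of $|w|$. Summing over $b$ and using (\ref{phases}) to differentiate in $\tau$, we get (\ref{uy}) and (\ref{fy}).

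Finally let $T=E$, $w=x$ and $\theta_*=\hat x$. The terms where we integrated by parts add up to an element of $\W((|x||y|)^{-m},|x|)$. In the remaining term $\theta(x,z_j)\ge\delta/100$, by item 2 of Proposition \ref{step}. Its amplitude is therefore a symbol, of weight $|x|^{-m}|y|^{-m}b^{-1}b^{-(m+1)(j-1)}$. The change of variables $z_i=b\zeta_i$ gives (\ref{Ujb}).
\end{proof}

\section{Oscillatory integrals on a cone}\label{s4}

\subsection{Convex phases}

The next lemma adapts the radial integration by parts of Bruna, Nagel and Wainger \cite{BNW} to phases which are not uniformly of finite type.

\begin{lemm}\label{convex}
Let $B\subset\R^\nu$ be a closed ball of radius at most $1$ and let $0<\eta\le\Lambda$. Let $H$ be real and smooth on $B$, with $H''\gtrsim\eta$ and $|\partial^\alpha H|\lesssim\Lambda$ for $|\alpha|\ge2$. Let $a$ be bounded in $C^\infty(I\times\R^\nu)$ and supported in $I\times B$. For every $\varepsilon>0$, the function $\int e^{i\tau bH}a\,d\xi$ has mass $\lesssim(b\eta)^{-\nu/2}(\Lambda/\eta)^\varepsilon$, with lengths in $bH(B)$.
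\end{lemm}

\begin{proof}
We use polar coordinates centered at a minimum point $\xi_0$ of $H$ on $B$. Along a ray in $B$, set $f(s)=H(\xi_0+s\omega)$. Then $f'$ is nonnegative and increasing, and $f'(s)\gtrsim\eta s$. Let $M>\nu$ be an integer and $\beta=(\eta/\Lambda)^{1/M}$. The interpolation inequality for the derivatives of $f'$ on $[s-\beta s,s]$ gives
$$|f^{(1+l)}(s)|\lesssim(\beta s)^{-l}\big(f'(s)+\Lambda(\beta s)^M\big)\lesssim(\beta s)^{-l}f'(s),\qquad l\le M .$$
Set $s_0=(b\eta\beta)^{-1/2}$ and cut the integral smoothly at $s\approx s_0$. The inner part has mass $O(s_0^\nu)$. In the outer part, each integration by parts in $s$ gains $(b\beta sf'(s))^{-1}\lesssim(s_0/s)^2$, so after $\nu$ steps its mass is also $O(s_0^\nu)$. We conclude by taking $M$ large.
\end{proof}

\subsection{Broken geodesics}

Fix $j\ge1$. In (\ref{Ujb}), set $\eta=b/|y|$ and $\eta'=b/|x|$. Write $r_i=|\zeta_i|$, and let $\zeta_0=(1/\eta,\hat y)$, $\zeta_{j+1}=(1/\eta',\hat x)$ and $\theta_i=\theta(\zeta_i,\zeta_{i+1})$. The model phase is
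$$\Psi_0=\sum_{i=0}^jd_0(\zeta_i,\zeta_{i+1})-\frac1\eta-\frac1{\eta'}.$$
It extends smoothly to $\eta=0$ and $\eta'=0$, since
\begin{equation}\label{expansion}
d_0(\zeta_0,\zeta_1)-\frac1\eta=-r_1\cos\theta_0+\frac\eta2r_1^2\sin^2\theta_0+O(\eta^2),
\end{equation}
and similarly at the other end. It is thus a smooth function of $(\zeta,\hat x,\hat y,\eta',\eta)$ near the compact set
$$\mathcal Z=\{C^{-1}\le r_1,\dots,r_j\le C,\quad0\le\eta'\le\eta\le C,\quad\delta/100\le\theta_0,\dots,\theta_j\le4\delta\}.$$

At a point where $\nabla_\zeta\Psi_0=0$, the vertices lie on one geodesic of the cone, possibly of infinite length. It projects on a geodesic $\sigma$ of $\Sc$ from $\hat y$ to $\hat x$. We denote by $L$ the length of $\sigma$, and by $\mu_\sigma\ge0$ the multiplicity of its endpoints as conjugate points. Sliding a vertex along the geodesic produces other critical points. The Hessian of $\Psi_0$ in $\zeta$ therefore induces a quadratic form $\mathcal H$ on the quotient by these $j$ directions, which has dimension $2mj$.

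\begin{lemm}\label{hessian}
Consider a critical point in or near $\mathcal Z$, with $0\le\eta'\le\eta$.
\begin{enumerate}
\item If $\eta>0$, then $L<\pi$ and $\mathcal H$ has nullity $\mu_\sigma$. For small $\eta$ we have $\pi-L\approx\eta$.
\item If $\eta=0$, then $L=\pi$ and $\mathcal H$ has nullity $1+\mu_\sigma$. Moreover $\partial_{\hat x}\partial_\zeta\Psi_0$ is injective on the kernel of $\mathcal H$.
\item If $\conj(\Sc)\ge\pi$ and $\eta$ is small, then $\mathcal H\gtrsim\eta$.
\end{enumerate}
\end{lemm}

\begin{proof}
In the flat sector over $\sigma$, the geodesic is a straight line at some distance $p\approx1$ from the origin. This gives the statements on $L$, since $\pi-L=\arcsin(p\eta)+\arcsin(p\eta')$ for small $\eta$.

We represent a vector of the quotient by radial variations $\dot r_i$ and by variations $Y_i$ of $\hat\zeta_i$ orthogonal to $\sigma$. The latter do not change the angles $\theta_i$ to first order, and $\partial d_0/\partial\theta=p$ on each segment. Hence there are no mixed terms, and
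$$\mathcal H=\sum_{i=0}^j\frac{(w_{i+1}-w_i)^2}{d_0(\zeta_i,\zeta_{i+1})}+p\,\mathcal I(Y),\qquad w_i=\frac{p\dot r_i}{r_i},\quad w_0=w_{j+1}=0 .$$
The sum is the second variation of the length of a plane broken line. The form $\mathcal I$ is the index form of $\sigma$, and $Y$ is the broken Jacobi field which takes the values $Y_i$ and vanishes at both ends. The kernel of $\mathcal I$ consists of the unbroken Jacobi fields \cite[\S\S14--16]{Mi}, so it has dimension $\mu_\sigma$. The sum is $\gtrsim\eta|w|^2$, and for $\eta=0$ its kernel is the line $w_1=\dots=w_j$. This gives both nullities.

When $\eta=0$, we have $\nabla_{\hat x}\Psi_0=-r_j\frac{\sin\theta_j}{\theta_j}\exp_{\hat x}^{-1}\hat\zeta_j$. Its variation vanishes only if $\dot r_j=0$ and $Y_j=0$. For a vector of the kernel, this forces $w=0$. It also forces $Y=0$, because $Y$ is then a Jacobi field vanishing at two points at distance at most $4\delta$. This proves item 2.

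For item 3, let $e_1$ be the lowest Dirichlet eigenvalue of the Jacobi operator on $[0,L]$. Since $\|Y\|_{L^2}^2\approx\sum|Y_i|^2$, it suffices to show that $e_1\gtrsim\pi-L$. Let $V$ be a normalized eigenfield, written in a parallel frame and extended to $[0,\pi]$ as a solution of its differential equation. As $e_1$ is bounded and $V(L)=0$, we have $|V'(L)|\approx1$. The field $V_1(s)=V(s)-\frac s\pi V(\pi)$ vanishes at $0$ and $\pi$. Its index form on $[0,\pi]$ is nonnegative, since $\conj(\Sc)\ge\pi$. Integrating by parts, we obtain
\begin{align*}
-e_1\|V_1\|_{L^2}^2\le\mathcal I_{[0,\pi]}(V_1)-e_1\|V_1\|_{L^2}^2&=-V'(\pi)\cdot V(\pi)+O(|V(\pi)|^2)\\
&=-(\pi-L)|V'(L)|^2+O((\pi-L)^2).
\end{align*}
Thus $e_1\gtrsim\pi-L$ when $\eta$ is small.
\end{proof}

\subsection{The main estimate}

By item 2 of Lemma \ref{geo}, the phase of (\ref{Ujb}) satisfies
$$\nabla_\zeta(\Psi-\Psi_0)=O(\kappa)\ \text{ in }C^\infty,\qquad\kappa=\kappa(b).$$
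If $\Sc$ has constant curvature $1$, we denote by $\hat y^\sharp$ the common endpoint of the geodesics of length $\pi$ starting at $\hat y$.

\begin{prop}\label{osc}
There are $\eta_0,\kappa_0>0$ such that, if $\kappa\le\kappa_0$, then $U_{j,b}\in\W(A,|x|)$ in each of the following cases.
\begin{enumerate}
\item $\eta\ge\eta_0$ and $A=b^{k/2}$.
\item $\eta\le\eta_0$ and $A=b^{(1+\mu)/2}$.
\item $\kappa/\eta_0\le\eta\le\eta_0$ and $A=b^{\mu/2}\eta^{-1/2}$.
\item $\kappa/\eta_0\le\eta\le\eta_0$, $\conj(\Sc)\ge\pi$ and $A=\eta^{-(1+\mu)/2-\varepsilon}$, with any fixed $\varepsilon>0$.
\item $\kappa/\eta_0\le\eta\le\eta_0$, $\Sc$ has constant curvature $1$ and $A=\eta^{-m}$. Unless $d_\Sc(\hat x,\hat y^\sharp)\approx\eta$, one can also take $A=b^m(1+b\eta)^{-2m}$.
\end{enumerate}
\end{prop}

\begin{proof}
By compactness, it suffices to work in a small neighborhood of a point of $\mathcal Z$, which we call the base point. We first cover $\mathcal Z\cap\{\eta=0\}$ by finitely many neighborhoods, which determines $\eta_0$. We then cover $\mathcal Z\cap\{\eta\ge\eta_0\}$, and finally choose $\kappa_0$. If the base point is not critical, integration by parts gives the mass $O(b^{-\infty})$. We assume from now on that it is critical.

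\emph{Items 1 and 2.} Near each $\hat\zeta_i$, foliate $\Sc$ by hypersurfaces transverse to $\sigma$. We fix one leaf for each $i$, and integrate over the choice of leaves at the very end. This leaves $2mj$ variables. Two close unit vectors transverse to a hypersurface are equal if their tangential components are equal. So the critical points of $\Psi_0$ in these variables are still unbroken geodesics, and the Hessian there is $\mathcal H$.

Let $\nu$ be the nullity at the base point. The stationary phase theorem with parameters \cite[Section 7.7]{Ho}, applied in $2mj-\nu$ nondegenerate variables, reduces our integral to
\begin{equation}\label{reduced}
b^{\nu/2}\int_{\R^\nu}e^{i\tau b\psi(u)}a_1(\tau,u)\,du .
\end{equation}
Here $a_1$ is bounded in $C^\infty$ and has small support. The phase $\psi$ is the critical value of $\Psi$, so $b\psi\approx|x|$. Up to an additive constant, $\psi$ differs from the reduced phase $\psi_0$ of $\Psi_0$ by $O(\kappa)$ in $C^\infty$. The mass of (\ref{reduced}) is $O(b^{\nu/2})$. By Lemma \ref{hessian}, $\nu\le k$ if $\eta>0$ at the base point, and $\nu\le1+\mu$ otherwise. This proves items 1 and 2. In the rest of the proof, $\eta=0$ at the base point and $\kappa\le\eta_0\eta$.

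\emph{Item 3.} We take as coordinates $s=r_1$ and variables $\omega$ which are invariant under simultaneous dilation of the $\zeta_i$. By (\ref{expansion}), up to a constant,
$$\Psi=s\,\Psi_\infty(\omega)+s^2q(\omega)+O(\eta^2+\kappa)\quad\text{in }C^\infty,$$
where $q\approx\eta$ and $q=O(\eta)$ in $C^\infty$. At the base point $\partial_s$ lies in the kernel of the Hessian. We can thus write $\omega=(\omega',\omega'')$ and take $\omega''$ as the nondegenerate variables. Let $\omega''(\omega')$ be the critical point of $\Psi_\infty$ in $\omega''$. Then
$$\psi(s,\omega')=s\,\Psi_\infty(\omega',\omega''(\omega'))+s^2q(\omega',\omega''(\omega'))+O(\eta^2+\kappa)\quad\text{in }C^\infty .$$
For small $\eta_0$ we get $\partial_s^2\psi\gtrsim\eta$, and $\partial_s^l\psi=O(\eta)$ for $l\ge2$. Lemma \ref{convex} in the variable $s$, with $\Lambda=\eta$, gains the factor $(b\eta)^{-1/2}$.

\emph{Item 4.} Lemma \ref{hessian} only controls the Hessian at critical points. We shall pass to a representation in which every point comes from a critical point.

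We let the endpoint move in a family $\hat x(v)$, $v\in\R^\nu$, with $\hat x(0)=\hat x$, by adding $\Psi_0|_{\hat x(v)}-\Psi_0|_{\hat x}$ to $\Psi$. The reduced phases become functions $\psi(u,v)$ and $\psi_0(u,v)$. By item 2 of Lemma \ref{hessian}, we can choose the family so that $\partial_u\partial_v\psi_0$ is invertible at the base point. Since $\partial_u^2\psi_0=0$ there, the Hessian in $(u,v)$ is invertible as well. Let $\chi$ be a cutoff with small support and $\chi(0)=1$. By Fourier inversion, (\ref{reduced}) is equal to
$$b^{\nu/2}\Big(\frac{\tau b}{2\pi}\Big)^\nu\int\Big(\iint e^{i\tau b(\psi(u,v)-v\cdot\xi)}\chi(v)a_1(\tau,u)\,du\,dv\Big)d\xi .$$
Fix a small ball $B$ centered at the value of $\partial_v\psi_0$ at the base point. We may assume that the supports of $\chi$ and $a_1$ are much smaller. For $\xi$ outside the half ball, integration by parts in $v$ gives an element of $\W(b^{-\infty},|x|)$. For $\xi\in B$ we apply stationary phase in $(u,v)$. We are left with
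\begin{equation}\label{fourier}
b^{\nu/2}\int_Be^{i\tau bH(\xi)}a_2(\tau,\xi)\,d\xi,
\end{equation}
where $a_2$ is bounded in $C^\infty$ and supported in $B$, and $H(\xi)$ is the critical value of $\psi-v\cdot\xi$. As $\eta'$ is small, $bH\approx|x|$. Up to a constant, $H=H_0+O(\kappa)$ in $C^\infty(B)$, where $H_0$ is defined in the same way from $\psi_0$.

The critical point $(u(\xi),v(\xi))$ defining $H_0$ solves $\partial_u\psi_0=0$ and $\partial_v\psi_0=\xi$. Let $\mathsf A=\partial_u^2\psi_0$, $\mathsf B=\partial_u\partial_v\psi_0$ and $\mathsf C=\partial_v^2\psi_0$ at that point. The first equation says that it corresponds to a geodesic of the cone, ending at $(1/\eta',\hat x(v(\xi)))$. The matrix $\mathsf A$ is a Schur complement of the form $\mathcal H$ of this geodesic, so $\mathsf A\gtrsim\eta$ by item 3 of Lemma \ref{hessian}. Differentiating the two equations, we find
$$\nabla H_0=-v(\xi),\qquad H_0''=(\mathsf B^T\mathsf A^{-1}\mathsf B-\mathsf C)^{-1}.$$
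Since $\mathsf A$ is small and $\mathsf B^{-1}$ is bounded, $0<\mathsf B^T\mathsf A^{-1}\mathsf B-\mathsf C\lesssim\eta^{-1}$. Hence $H_0''\gtrsim\eta$ on the whole of $B$. The same holds for $H''$ if $\eta_0$ is small. By Lemma \ref{convex} with $\Lambda=1$, the mass of (\ref{fourier}) is $O(\eta^{-\nu/2-\varepsilon})$.

\emph{Item 5.} Now $\nu=2m$, and $d_\Sc(\hat x(v(\xi)),\hat y^\sharp)=\pi-L\approx\eta$. In particular $v(\xi)$ is independent of $\xi$ when $\eta=\eta'=0$. Since it is smooth in $(\eta,\eta')$, we get $\partial^\alpha H=O(\eta)$ for $|\alpha|\ge2$. Lemma \ref{convex} with $\Lambda=\eta$ gives the mass $O(\eta^{-m})$. Unless $d_\Sc(\hat x,\hat y^\sharp)\approx\eta$, we also have $|v(\xi)|\gtrsim\eta$, hence $|\nabla H|\gtrsim\eta$. Each integration by parts in (\ref{fourier}) then gains $(b\eta)^{-1}$.
\end{proof}

\section{Proofs of Propositions \ref{structure} and \ref{lens}}\label{s5}

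\subsection{Proof of Proposition \ref{structure}}\label{s51}

We keep the rescaled notation of Section \ref{s3}, so that $D_1=1+\dist(x,y)$ and $D_2=1+|x|+|y|$. By (\ref{LAP}), for some $\sigma$,
\begin{equation}\label{weighted}
\|\jap r^{-\sigma}\partial_\tau^lG\jap r^{-\sigma}\|_{L^2\to L^2}\lesssim\jap\lambda^C,\qquad l\le N .
\end{equation}
We fix $N_1>2C_0+\sigma+n$. Since $G$ is symmetric, we may assume that $|y|\le|x|$.

We first record a local estimate. Let $v(\tau,\cdot)$ solve $(P-\tau^2)v=0$ in the ball $B(y,1)$, with the Dirichlet condition on $\partial\M$. Then
\begin{equation}\label{moser}
\|v(\cdot,y)\|_{C^N(I)}\lesssim\|v\|_{C^N(I;L^2(B(y,1)))}.
\end{equation}
Indeed, the vector $V=(\partial_\tau^lv)_{l\le N}$ satisfies $|PV|\lesssim|V|$, so $P|V|\lesssim|V|$ by Kato's inequality. Moser's iteration \cite{SC} gives (\ref{moser}). Its constant depends only on the Sobolev constant, which is invariant under rescaling.

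\medskip\noindent\textbf{The case $|x|\le20b_0$.} The kernel $\im G$ solves the homogeneous equation in both variables. By (\ref{weighted}) and two applications of (\ref{moser}), $\|\im G(\cdot\,;x,y)\|_{C^N}\lesssim\jap\lambda^C$. Since $D_2\lesssim\jap\lambda$, factoring out $e^{i\tau D_2}$ shows that this function belongs to $\W(\jap\lambda^CD_2^{-m},D_2)$.

\medskip\noindent\textbf{The case $|y|\le4b_0$ and $|x|\ge20b_0$.} We apply (\ref{moser}) to $e^{-i\tau\ell(x)}G(\cdot,x)=e^{-i\tau\ell(x)}(u_x+Gf_x)$. By (\ref{uy}), (\ref{fy}) and (\ref{weighted}), we get $G(\cdot\,;x,y)\in\W(\jap\lambda^C|x|^{-m},|x|)$.

\medskip\noindent\textbf{The case $|y|\ge4b_0$.} We take $\theta_*=\hat x$. Using (\ref{iter}) at $y$ and then at $x$, we have
$$G(x,y)=u_y(x)+\int u_xf_y+\int(Gf_x)f_y .$$
By (\ref{uy}), (\ref{fy}) and (\ref{weighted}), each integral is the product of $e^{i\tau(\ell(x)+\ell(y))}$ and a function of $C^N$ norm $O(\jap\lambda^C(|x||y|)^{-m})$. We include both in $f_2$. We set $f_1=\im E(x,y)$, which belongs to $\W(D_1^{-m},D_1)$ by Proposition \ref{step}. By Proposition \ref{chains}, it remains to show that
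\begin{equation}\label{sum}
\sum_b\eta^mA_b\lesssim\jap\lambda^C|y|^{\gamma/2},\qquad\eta=b/|y|,
\end{equation}
where $A_b$ is the mass of $U_{j,b}$ for a fixed $j$.

If $\kappa(b)>\kappa_0$, then $b\lesssim\jap\lambda$ and the trivial bound $A_b\lesssim b^{mj}$ is enough. For the other values of $b$ we use Proposition \ref{osc}. A bounded number of them have $\eta\ge\eta_0$, and these contribute $O(|y|^{k/2})$. Those with $\eta\le\eta_0$ and $\eta\le\kappa(b)/\eta_0$ satisfy $b\lesssim\jap\lambda|y|^{1/(1+\rho)}$. By item 2, they contribute at most
$$\sum_b|y|^{-m}b^{m+\frac{1+\mu}2}\lesssim\jap\lambda^C|y|^{\frac{1+\mu-(n-1)\rho}{2(1+\rho)}}.$$

There remains the range $\kappa(b)/\eta_0\le\eta\le\eta_0$, where we distinguish four situations.
\begin{itemize}
\item If $\conj(\Sc)<\pi$, then $\mu\le k$. Item 3 gives $\sum\eta^{m-1/2}b^{\mu/2}\lesssim|y|^{k/2}$.
\item If $\conj(\Sc)\ge\pi$ and $\mu<n-2$, item 4 gives $\sum\eta^{1/2-\varepsilon}\lesssim1$.
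\item If $\conj(\Sc)\ge\pi$, $\mu=n-2$ and $\gamma>0$, item 4 with $\varepsilon=\gamma/2$ gives $\sum\eta^{-\gamma/2}\lesssim|y|^{\gamma/2}$. This includes the borderline case.
\item Otherwise $\Sc$ has constant curvature $1$. By item 5, a bounded number of terms are $O(1)$ and the others are $O((b\eta)^m(1+b\eta)^{-2m})$. The sum is bounded because $b\eta=b^2/|y|$ runs over a geometric sequence.
\end{itemize}
This proves (\ref{sum}). \qed

\subsection{Proof of Proposition \ref{lens}}

We look for a metric $g=(1+q(r))^2dr^2+r^2h$. The function $q$ will be a sum of weak lenses, each obtained by Abel inversion as in Luneburg's construction \cite{Lu}.

\medskip\noindent\textbf{Construction of the metric.} Let $R$ be large and $L=R^{1+\rho}$. We want $q$ to satisfy
\begin{equation}\label{action}
\int_p^L(1+q(r))\sqrt{1-p^2/r^2}\,dr=L-\frac{\pi p}2,\qquad R\le p\le10R .
\end{equation}
For $q=0$, the left-hand side exceeds the right-hand side by
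$$\mathcal A(p)=\sqrt{L^2-p^2}-L+p\arcsin(p/L),$$
and $\mathcal A^{(l)}(p)=O(R^{2-l}/L)$ for $p\approx R$. Let $\mathcal B(s)=-\mathcal A(\sqrt s)\chi(s/R^2)$, where $\chi=1$ on $[0,100]$ and $\chi=0$ on $[121,\infty)$. Let $\chi_1=0$ on $[0,1/2]$ and $\chi_1=1$ on $[1,\infty)$. We set
$$q_R(r)=\chi_1(r/R)\,\frac{4r^2}\pi\int_0^\infty\mathcal B''(r^2+s)\,\frac{ds}{\sqrt s}.$$
This function is supported in $[R/2,11R]$, and $q_R^{(l)}=O(R^{1-l}/L)=O(R^{-\rho-l})$. For $p\ge R$, Fubini's theorem gives
$$\int_p^\infty q_R(r)\sqrt{1-p^2/r^2}\,dr=\int_{p^2}^\infty(s-p^2)\mathcal B''(s)\,ds=\mathcal B(p^2).$$
We take $q=\sum_iq_{R_i}$, with $R_1$ large and $R_{i+1}=R_i^3$. Then $g$ satisfies (\ref{decay}). Moreover (\ref{action}) holds for each $R=R_i$, since the other lenses are supported outside $[R,L]$. Below, $R\to\infty$ along this sequence.

\medskip\noindent\textbf{Separation of variables.} Let $s$ be the radial arc length. On an eigenspace $\{-\Delta_\Sc=\omega^2\}$, the operator $r^mPr^{-m}$ is $-\partial_s^2+\omega^2r^{-2}+V$, where $V$ is a symbol of order $-2$. On this eigenspace, the spectral density of $\sqrt P$ at $\tau$, evaluated at $r=r'=L$, is $\frac2\pi L^{-2m}w(L)^2$. Here $w$ is the real solution at energy $\tau^2$ which vanishes at $r=1$ and has amplitude $1$ at infinity.

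Let $\tau\in I$ and $\omega\in[2R,5R]$, so that $p=\omega/\tau\in[R,10R]$. On $1\le r\le p/2$ the potential exceeds $\tau^2$, so $|w|$ is increasing there. On $p/2\le r\le2p$ we have, after dilation, a semiclassical equation with parameter $1/R$ and one simple turning point. On $r\ge2p$ the error in the Liouville--Green approximation is $O(\int_{2p}^\infty r^{-2}dr)$. The connection formula \cite[Chapters 6 and 11]{Ol} and (\ref{action}) thus give, uniformly in $\tau$ and $\omega$,
$$w(L)^2=\cos^2\Big(\tau L-\frac{\pi\omega}2-\frac\pi4\Big)+o(1)=\frac{1+\sin(2\tau L-\pi\omega)}2+o(1).$$
Let $\mathcal K$ be the operator on $\Sc$ whose kernel is the restriction of $F(P)e^{-2iL\sqrt P}(x,y)$ to $|x|=|y|=L$. From now on $\omega$ stands for $\sqrt{-\Delta_\Sc}$. Integrating in $\tau$, we obtain, in operator norm on the spectral subspace $\{2R\le\omega\le5R\}$ of $L^2(\Sc)$,
\begin{equation}\label{halfwave}
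\mathcal K=L^{-2m}\big(c_Fe^{-i\pi\omega}+o(1)\big),\qquad c_F=\frac1{2\pi i}\int_IF(\tau^2)\,d\tau\ne0 .
\end{equation}

\medskip\noindent\textbf{Test functions.} It suffices to find nonzero $f,f^\sharp$ in this subspace such that
\begin{equation}\label{test}
\|f^\sharp-e^{-i\pi\omega}f\|_{L^2}\le\tfrac12\|f\|_{L^2},\qquad\|f\|_{L^2}^2\gtrsim R^{\frac{n+\mu}2}\|f\|_{L^1}\|f^\sharp\|_{L^1}.
\end{equation}
Indeed, pairing $\mathcal Kf$ with $f^\sharp$ and using (\ref{halfwave}), we then see that the supremum of the kernel of $\mathcal K$ is $\gtrsim L^{-2m}R^{(n+\mu)/2}=L^{-m+\gamma/2}$.

Fix a nonzero $\beta\in C_0^\infty((3,4))$. If $\conj(\Sc)>\pi$, then $\mu=0$, and we take $f=\beta(\omega/R)\delta_{\hat y}$ and $f^\sharp=e^{-i\pi\omega}f$, for any point $\hat y$. We have $\|f\|_{L^1}\lesssim1$ and $\|f\|_{L^2}^2\approx R^{n-1}$. The dyadic $L^1$ bound of Seeger, Sogge and Stein \cite{SSS} for the half wave group in dimension $n-1$ gives $\|f^\sharp\|_{L^1}\lesssim R^{(n-2)/2}$. So (\ref{test}) holds.

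If $\Sc=\mathbb S^{\mu+1}\times\mathbb T^{n-2-\mu}$, we take $f=f'\otimes f''$. The factor $f'$ is defined on the sphere as in the previous case. The factor $f''$ is a Dirac mass on the torus, smoothly truncated to the frequencies $|\xi|\le c\sqrt R$, with $c$ small. Then $\|f\|_{L^1}\lesssim1$ and $\|f\|_{L^2}^2\approx R^{\mu+1+(n-2-\mu)/2}=R^{(n+\mu)/2}$. On a component of $f$ of spherical degree $l$,
$$\omega=\sqrt{l(l+\mu)+|\xi|^2}=l+\frac\mu2+O(c^2+R^{-1}),$$
and the antipodal map acts by $(-1)^l$. Hence (\ref{test}) holds with $f^\sharp=e^{-i\pi\mu/2}f'(-\,\cdot)\otimes f''$. \qed

\end{document}
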